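\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\MT}{\mathbf{MT}\theta}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\hq}{/\!\!/}
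\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The space of immersed surfaces at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Randal-Williams determined the stable homology of the space of unparametrised immersed genus $g$ surfaces in a simply-connected manifold, after inverting $g-1$. We remove this localisation. At every prime $p$ we identify the homology with that of a homotopy colimit of infinite loop spaces, in the range obtained from his on replacing $g-1$ by its prime-to-$p$ part. In ambient dimension at least four this range is optimal up to an additive constant depending only on $p$. We also answer his question about the first homology of the space of immersed surfaces in $\bR^3$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Throughout, $M$ is a simply-connected smooth manifold of dimension at least three, with interior $\mathring{M}$, and $g \geq 2$. The space of immersed oriented surfaces of genus $g$ in $M$ and its homotopical counterpart are
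$$\cI_g(M) := \Imm(\Sigma_g,\mathring{M})/\Diff^+(\Sigma_g), \qquad \cI^h_g(M) := \Imm(\Sigma_g,\mathring{M})\hq\Diff^+(\Sigma_g).$$
Let $\theta_M : \mathrm{Gr}_2^+(TM) \to BSO(2)$ classify the tautological plane bundle $\ell$, and let $\MT_M$ be the Thom spectrum of $-\ell$. Half the Euler characteristic defines a homomorphism $E: \pi_0(\MT_M \wedge X_+) \to \bZ$ for any space $X$, and $\Omega^\infty_n$ denotes the union of the components with $E=n$ (empty if $n \notin \bZ$).

Randal-Williams \cite[Theorem B]{RW} proved that the Pontrjagin--Thom map $\alpha_M : \cI_g^h(M) \to \Omega^\infty_{1-g}\MT_M$ is a homology isomorphism in degrees $* \leq \tfrac{2g-3}{3}$, or $* \leq \tfrac{2g-6}{5}$ if $\dim(M)=3$. This describes $\cI_g(M)$ itself once $g-1$ is inverted \cite[Corollary C]{RW}. At each prime dividing $g-1$ the two spaces differ \cite[Theorem A]{RW}, because an immersion can be a regular covering of another one, and at these primes the homology of $\cI_g(M)$ was left undetermined.

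We shall treat all primes. An immersion with a group $G$ of symmetries is an immersed surface of smaller genus carrying a principal $G$-bundle, which suggests the space
$$\cQ_n(M) := \hocolim_{BG}\ \Omega^\infty_{n/|G|}(\MT_M \wedge BG_+).$$
The homotopy colimit is over classifying spaces of finite groups and covering maps between them, which act contravariantly by transfer. A precise definition is given in Section \ref{sec:orb}.

\begin{MainThm}\label{thm:A}
There is a map $\beta_M : \cI_g(M) \to \cQ_{1-g}(M)$ in the homotopy category with the following property. Let $p$ be any prime, and write
$$g-1 = p^k(\bar{g}-1), \qquad p \nmid \bar{g}-1.$$
Then $\beta_M$ is an isomorphism on homology with $\bZ_{(p)}$ coefficients in degrees
$$* \leq \begin{cases}
\tfrac{2\bar{g}-6}{5} & \text{if $\dim(M)=3$,}\\[2pt]
\tfrac{2\bar{g}-3}{3} & \text{if $\dim(M)>3$.}
\end{cases}$$
\end{MainThm}

In particular $\beta_M$ is an integral homology isomorphism in the range given by the largest prime power dividing $g-1$. We will see that only $p$-groups contribute to $\cQ_{1-g}(M)$ at the prime $p$. Thus for $k=0$ it has the $p$-local homology of $\Omega^\infty_{1-g}\MT_M$, and Theorem \ref{thm:A} is the result of \cite{RW}. For $k=1$ it has the $p$-local homology of the homotopy pushout of
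$$\Omega^\infty_{1-g}\MT_M \longleftarrow Q\hq\Aut(\bZ/p) \lra Q\hq\hAut(B\bZ/p),$$
where $Q = \Omega^\infty_{1-\bar{g}}(\MT_M \wedge B\bZ/p_+)$.

One might hope to have $g$ in place of $\bar{g}$ in Theorem \ref{thm:A}. This is not possible.

\begin{MainThm}\label{thm:B}
Suppose that $\dim(M) > 3$ and $\bar{g} \geq 8$. Then, whatever $p$ and $k$ are, there is a degree $* \leq \tfrac{2\bar{g}+4}{3}+2p$ in which $\beta_M$ is not a $\bZ_{(p)}$-homology isomorphism.
\end{MainThm}

We do not claim that the range is optimal in dimension three, where the slope $\tfrac25$ is inherited from \cite{RW}.

\subsection{Relation to moduli spaces of covers}

The proof of Theorem \ref{thm:A} needs homology stability for surfaces equipped with a connected principal $G$-bundle. Without tangential structure, Dunfield and Thurston \cite{DT} proved this for $H_0$, and Putman \cite{Putman} proved it for $H_d$ of surfaces with one boundary component and genus at least $(|G|+2)d+2|G|+2$. The stable homology is known by work of Galatius and Randal-Williams \cite{GRW}.

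A range which depends on $|G|$ is not enough for us, as $|G|$ can be arbitrarily large compared with $\bar{g}$. We prove in Theorem \ref{thm:covers} that a $p$-group with $r$ generators has the stable range of the trivial group with the genus lowered by $r$, whatever its order. On the other hand, the contribution of such a group to $\cI_g(M)$ is shifted up by at least $r+1$ degrees (Lemma \ref{lem:link}). The gain exceeds the loss, which is why $k$ does not appear in the range.

\subsection{Immersions in $\bR^3$}

The space $\cI_g(\bR^3)$ has two components $\cI_g(\bR^3)[\epsilon]$, distinguished by the Arf invariant. For $g \geq 6$ there is a surjection from $\bZ/2\oplus\bZ/24$ to the first homology of either one, and \cite[Remark 1.1]{RW} asks whether it can fail to be injective, for instance when $g=7$. It can.

\begin{MainThm}\label{thm:C}
For $g \geq 6$ and $\epsilon \in \bZ/2$,
$$H_1(\cI_g(\bR^3)[\epsilon];\bZ) \cong \begin{cases}
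\bZ/2\oplus\bZ/24 & \text{if $g$ is even,}\\
\bZ/12 & \text{if $g$ is odd.}
\end{cases}$$
\end{MainThm}

\subsection{Immersions in $\bR^n$, $n \geq 5$}

Here Theorem \ref{thm:A} gives a form of stability at each prime separately. Integrally there is none: in a fixed degree, even the number of generators is unbounded.

\begin{MainThm}\label{thm:D}\mbox{}
\begin{enumerate}[(i)]
\item For $n \geq 5$ we have $H_*(\cI_g(\bR^n);\bZ_{(p)}) \cong H_*(\cQ_{-p^k}(\bR^n);\bZ_{(p)})$ in degrees $* \leq \tfrac{2\bar{g}-3}{3}$. So in this range the homology depends on $g$ only through the $p$-adic valuation of $g-1$.
\item For fixed $n \geq 7$, as the prime $p$ tends to infinity,
$$\dim H_5(\cI_{p+1}(\bR^n);\bF_p) + \dim H_7(\cI_{p+1}(\bR^n);\bF_p) \geq \tfrac{1}{120}p^3 - O(p^2).$$
\end{enumerate}
\end{MainThm}

\subsection{Outline}

Section \ref{sec:orb} constructs $\beta_M$ and filters it by the order of the symmetry group. Section \ref{sec:cx}, the technical core, shows that certain complexes of curves and subsurfaces are highly acyclic. From this Section \ref{sec:stab} deduces homology stability for covers. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:proofs}, and Theorems \ref{thm:C} and \ref{thm:D} in Section \ref{sec:calc}.

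\section{The orbifold structure of $\cI_g(M)$ and the comparison map}\label{sec:orb}

We describe the orbifold by a presheaf on an orbit category, following Gepner--Henriques \cite{GH} and Schwede \cite{Schwede}. All spaces are compactly generated.

For a finite group $G$ let $\cU_G$ be the sum of countably many copies of $\bR[G]$. Let $\cO$ be the topological category with one object for each isomorphism class of finite groups, in which $\cO(H,G)$ is the quotient by $G$ of the space of linear isometric embeddings $\cU_G \to \cU_H$ that are $H$-equivariant with respect to some injective homomorphism $\phi: H \to G$. The embedding determines $\phi$, and for fixed $\phi$ the embeddings form a contractible space. Hence $\cO(H,G) \simeq \mathrm{Inj}(H,G)\hq G$, and $\cO$ models the category of spaces $BG$ and $\pi_1$-injective maps. In particular
$$\cA_G := \cO(G,G) \simeq \hAut(BG).$$

\subsection{Two presheaves}

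Let $I(G)$ be the space of pairs $(W,f)$, where $W \subset \cU_G$ is a closed connected oriented surface of genus $g$, invariant under $G$, on which $G$ acts freely and preserving the orientation, and $f: W \to \mathring{M}$ is a $G$-invariant immersion. Moving surfaces by linear isometric embeddings makes $I$ a functor on $\cO^{op}$. Note that $I(1) \simeq \cI_g^h(M)$, and that $W/G$ has genus
$$g_G := 1+(g-1)/|G|,$$
so that $I(G)$ is empty unless $|G|$ divides $g-1$.

Similarly, let $\cC_G$ be the cobordism category whose morphisms are compact $G$-invariant surfaces in $[0,t]\times\cU_G$ on which $G$ acts freely, with a $G$-invariant $\theta_M$-structure (cf.\ \cite{GS}). This too is a functor on $\cO^{op}$. Half the Euler characteristic of these surfaces is additive under composition, so defines a locally constant function on the loop space $\Omega B\cC_G$ based at $\emptyset$. Let $Q_n(G)$ be the subspace where it equals $n$, and define
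$$\cQ_n(M) := \hocolim_{\cO^{op}} Q_n.$$

The space of free orbits in $\cU_G$ is a model for $BG$, and spaces of embeddings into it are weakly equivalent to spaces of maps. Dividing by $G$ therefore identifies $\cC_G$, up to weak equivalence, with the cobordism category for the tangential structure
$$\theta_G : \mathrm{Gr}_2^+(TM)\times BG \lra BSO(2).$$
So by the main theorem of \cite{GMTW} we have $Q_n(G) \simeq \Omega^\infty_{n/|G|}(\MT_M\wedge BG_+)$. We abbreviate $Q := Q_{1-g}$.

The derivative of an immersion is a $\theta_M$-structure, and a closed surface in $\{\tfrac12\}\times\cU_G$ is an endomorphism of $\emptyset$. This gives a natural transformation $I \to Q$. With the next proposition, it defines $\beta_M$.

\begin{prop}\label{prop:hocolim}
Forgetting the embedding in $\cU_G$ gives a weak homotopy equivalence $\hocolim_{\cO^{op}} I \to \cI_g(M)$.
\end{prop}
\begin{proof}
We use the slice theorem of \cite{CMM} (see also \cite[\S 2]{RW}). The stabiliser $K$ of an immersion is finite and acts freely on $\Sigma_g$. Its orbit has open neighbourhoods of the form $\Diff^+(\Sigma_g)\times_K V$, where $V$ is any small enough $K$-invariant convex open neighbourhood of zero in the space of normal vector fields. The contractible sets $U=V/K$ form a basis of $\cI_g(M)$, so by McCord's theorem \cite[Theorem 6]{McCord} it is enough to show that their preimages are weakly contractible.

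The preimage of $U$ is the homotopy colimit of a subfunctor $I_U \subset I$. A point of $I_U(G)$ is a $K$-orbit of triples $(\phi,e,v)$, where $\phi: G \to K$ is injective, $e: \Sigma_g \hookrightarrow \cU_G$ is equivariant with respect to $\phi$, and $v \in V^{\phi(G)}$. For fixed $\phi$ the pairs $(e,v)$ form a weakly contractible space, and $K$ acts freely on the triples. Hence a choice of $K$-equivariant embedding $\Sigma_g \hookrightarrow \cU_K$ gives an objectwise weak equivalence $\cO(-,K) \to I_U$. A representable functor has contractible homotopy colimit.
\end{proof}

\subsection{The filtration by order}

For a functor $F$ from $\cO^{op}$ to spaces, let $F_{\leq m}$ be its homotopy colimit over the groups of order at most $m$. Put $L_G := \cO(-,G)_{\leq |G|-1}$, and let
$$\gr_G F := (F(G)_+ \wedge \Sigma L_G)_{h\cA_G}$$
be the pointed homotopy orbits. The suspension is unreduced, so $\gr_1F \simeq F(1)_+$.

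\begin{lem}\label{lem:layers}
There is a natural homotopy pushout square
$$\begin{CD}
\coprod_{|G|=m} (F(G)\times L_G)\hq\cA_G @>>> F_{\leq m-1}\\
@VVV @VVV\\
\coprod_{|G|=m} F(G)\hq\cA_G @>>> F_{\leq m},
\end{CD}$$
so the cofibre of $F_{\leq m-1} \to F_{\leq m}$ is $\bigvee_{|G|=m}\gr_G F$.
\end{lem}
\begin{proof}
Each corner preserves homotopy colimits in $F$, so we may take $F=\cO(-,K)$ with $|K| \leq m$. If $|K|<m$, the left-hand spaces are empty and the right-hand ones are contractible. If $|K|=m$, the top map is an equivalence $L_K \to L_K$ and the bottom spaces are contractible.
\end{proof}

Write $r(G)$ for the least number of generators of $G$.

\begin{lem}\label{lem:link}
If $G$ is not a $p$-group then $\tilde{H}_*(\Sigma L_G;\bZ_{(p)})=0$. If $G$ is a non-trivial $p$-group then $\tilde{H}_*(\Sigma L_G;\bZ)=0$ for $* \leq r(G)$.
\end{lem}
\begin{proof}
By covering space theory, $L_G$ is the classifying space of the category of $G$-orbits $G/H$ with $H \neq G$. Thus $L_G \simeq E\mathcal{P}/G$, where $E\mathcal{P}$ is the universal $G$-CW-complex for the family of proper subgroups. If a Sylow $p$-subgroup $G_p$ is proper, then $E\mathcal{P}$ is $G_p$-equivariantly contractible. By the transfer, the $p$-local homology of $E\mathcal{P}/G$ is a retract of that of $E\mathcal{P}/G_p \simeq *$. This proves the first claim.

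If $G$ is a non-trivial $p$-group, every proper subgroup lies in the kernel of a complex character $\chi$ of order $p$. Hence $\Sigma E\mathcal{P} \simeq \bigwedge_\chi S^{\infty\chi}$, the smash product of infinite representation spheres over all such $\chi$. The action factors through the Frattini quotient $(\bZ/p)^{r(G)}$. So it suffices to show that, for a non-empty finite list of characters of $A=(\bZ/p)^r$ with trivial common kernel, $(\bigwedge_\chi S^{\infty\chi})/A$ has no reduced homology in degrees $\leq r$.

We induct on the length of the list. If some character is trivial, the space is contractible. If the list is a basis of the character group, the space is $(\Sigma B\bZ/p)^{\wedge r}$, which is $(2r-1)$-connected. Otherwise we can delete a non-trivial $\chi$ and keep the common kernel trivial. Let $X$ be the smash product for the shorter list. The space $S^{\infty\chi}$ is built from $S^0$ using cells of type $A/\ker\chi$ and dimension $j \geq 1$. So $(X\wedge S^{\infty\chi})/A$ has a filtration with quotients $X/A$ and $\Sigma^j(X/\ker\chi)$, and the inductive hypothesis applies to both.
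\end{proof}

\section{Complexes of curves and subsurfaces}\label{sec:cx}

Let $G$ be a finite $p$-group and $r=r(G)$. A \emph{$G$-surface} will mean a compact connected oriented surface $S$ with non-empty boundary, together with a principal $G$-bundle over it whose total space is connected. Put
$$t(S) := \tfrac23(\mathrm{genus}(S)-r).$$
Call a curve or subsurface \emph{trivial} if the bundle has a section over it. We regard connected trivial subsurfaces as surfaces for the trivial group. As usual $\Sigma_{j,b}$ has genus $j$ and $b$ boundary components. We use the following simplicial complexes, whose vertices are isotopy classes.

\begin{enumerate}[(i)]
\item The simplices of $C(S)$ are the systems $\sigma$ of disjoint trivial simple closed curves such that the cut surface $S\setminus\sigma$ is again a $G$-surface.
\item The vertices of $P(S)$ are the trivial subsurfaces $K \cong \Sigma_{j,1}$, $j \geq 1$, of the interior of $S$.
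\item Given a trivial boundary component $\partial_0$, the vertices of $T(S)$ are the trivial subsurfaces $K \cong \Sigma_{j,2}$, $j \geq 1$, with $K\cap\partial S=\partial_0$.
\item The vertices of $A(S)$ are those of $P(S)$ together with those of $T(S)$.
\end{enumerate}
In (ii)--(iv) each vertex has one boundary curve in the interior of $S$, its \emph{frontier}, and vertices span a simplex if their frontiers can be made disjoint. The complement of a vertex is again a $G$-surface. The complex $T(S)$ is the nerve of a poset, ordered by inclusion.

\begin{samepage}
It is convenient to give a simplex $\sigma$, possibly empty, degree equal to its number of vertices $|\sigma|$. So we set $\cH_d(X) := \tilde{H}_{d-1}(X;\bZ)$, and similarly for pairs. For $t \in \bR$ we write $X \succeq t$ if $\cH_d(X)=0$ for all $d<t$.
\end{samepage}
If $X \succeq s$ and $Y \succeq t$, then the join satisfies $X*Y \succeq s+t$. If $X \succeq t$ and $(X,Y) \succeq t+1$, then $Y \succeq t$.

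\begin{thm}\label{thm:cx}
For every $G$-surface $S$ we have $C(S),\, P(S),\, T(S) \succeq t(S)$.
\end{thm}

Related complexes of trivial subsurfaces were introduced by Putman \cite{Putman}. We start from two theorems. Harer \cite[Theorem 1.1]{Harer} showed that for $G=1$ the complex $C(S)$ is $(\mathrm{genus}(S)-2)$-connected, so $C(S) \succeq t(S)$ in this case. Looijenga \cite[Theorem 1.1]{Looijenga} showed that the complex of essential non-peripheral separating curves in $\Sigma_{j,1}$ is $(j-3)$-connected, so it is $\succeq j-1$. We will climb a central series of $G$, passing alternately from curves to subsurfaces and back. When $G=1$ and $\partial S$ is connected, $P(S)$ and $T(S)$ are cones, and we set this case aside.

\subsection{Three standard moves}

Arguments of the following kinds can be found in \cite{HV, Looijenga}.

\emph{Sorting.} Let $Y \subset X$ be a full subcomplex, and filter the chains of $X$ by the number of vertices outside $Y$. The associated graded has one term for each simplex $\tau$ with no vertex in $Y$, namely the chains of $\mathrm{Link}(\tau)\cap Y$ shifted up by $|\tau|$. The terms with $\tau \neq \emptyset$ make up the pair $(X,Y)$.

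\emph{Sorting by unions.} Suppose the simplices $\tau$ above are those of $P(S)$, and that $\mathrm{Link}(\tau)\cap Y$ depends only on the union $L=L_1\sqcup\dots\sqcup L_m$ of the members of $\tau$. We may then filter by $-\chi(L)$, which gives one term for each $L$. A simplex with union $L$ consists of the $L_i$ and any simplex of the separating curve complex of each $L_i$. By Looijenga's theorem, if $L$ has total genus $j$ and $\mathrm{Link}(\tau)\cap Y \succeq s$, then the term for $L$ is $\succeq j+s$.

\emph{Pushing.} Let $a$ be an arc from a hole $D$ in a surface to another boundary component, and take finitely many curves in general position. The crossing with $a$ nearest to $D$ can be removed by pushing that curve along $a$ and over $D$. The new curve can be drawn disjoint from the old one, and from all curves of the collection which missed the old one. So a map from a finite complex to a complex of disjoint curves is homotopic to one whose curves all miss $a$, provided the pushed curves are always vertices.

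\subsection{From curves to subsurfaces}

Suppose that $S$ has at least three boundary components, and that sections of the bundle are given over two of them, $\partial_0$ and $\partial_1$. A \emph{bridge} is a connected subsurface $N$, bounded by $\partial_0$, $\partial_1$ and one interior curve, over which there is a section extending both given ones. Say that a homology class of $P(S)$ \emph{avoids} $N$ if it is carried by vertices whose frontiers miss that of $N$.

\begin{lem}\label{lem:bridge}
Assume that the bound $P \succeq t$ holds, for $G$ and for the trivial group, in genus at most that of $S$. Then for $d<t(S)+1$ the group $\cH_d(P(S))$ is generated by classes each of which avoids some bridge.
\end{lem}
\begin{proof}
There is an embedded arc $a$ from $\partial_0$ to $\partial_1$ along which the two sections agree. Indeed, cap off $\partial_0$ with a disc and extend the bundle over it. Along an arbitrary embedded arc the sections differ by an element of $G$. As the monodromy is surjective, we can correct this by dragging the disc around a suitable loop. A regular neighbourhood of $\partial_0\cup a\cup\partial_1$ is then a bridge.

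Pushing over $\partial_0$ takes vertices of $A(S)$ to vertices of $A(S)$, and a vertex whose frontier misses $a$ belongs to $P(S)$. So every element of $\cH_d(P(S))$ is the sum of a class avoiding this bridge and a class in the kernel of $\cH_d(P(S)) \to \cH_d(A(S))$.

Now sort the pair $(A(S),P(S))$. A chain of $q \geq 1$ vertices of $T(S)$ cuts $S$ into $q$ trivial surfaces and one $G$-surface, whose genera add up to that of $S$. Its term is the join of the complexes $P$ of these pieces, shifted by $q$, so is $\succeq t(S)+q$. As $d+1<t(S)+2$, only the terms with $q=1$ contribute to $\cH_{d+1}(A(S),P(S))$. The kernel above is therefore generated by the images of the groups
$$\cH_d(P(K)*P(S\setminus K)), \qquad K \in T(S).$$
Since $d-1<t(S)$, there are no Tor terms in the K\"unneth formula for this group. So it is generated by joins $x*y$ with $\deg(x) \geq \tfrac23\mathrm{genus}(K)$, and hence $\deg(y)<t(S\setminus K)+1$. Extend the section from $\partial_0$ over $K$, and let the frontier of $K$ play the role of $\partial_0$ for $S\setminus K$. By induction on the genus we may assume that $y$ avoids a bridge $N'$ of $S\setminus K$. Then $x*y$ avoids the bridge $K\cup N'$.
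\end{proof}

\begin{prop}\label{prop:CtoP}
If $C(S) \succeq t(S)$ for all $G$-surfaces, then $P(S) \succeq t(S)$ and $T(S) \succeq t(S)$ for all $G$-surfaces.
\end{prop}
\begin{proof}
We treat the trivial group first, using Harer's theorem, and then $G$. In either case we induct on the genus.

\emph{The complex $P(S)$.} Let $X$ have simplices $\sigma\sqcup\tau$, where $\sigma \in C(S)$, $\tau \in P(S)$, and $\sigma$ misses the frontiers of $\tau$. For fixed $\tau$, the possible $\sigma$ form the join of the complexes $C$ of the pieces into which $\tau$ cuts $S$. This join is $\succeq t(S)$, so sorting gives $X \succeq t(S)$.

For fixed $\sigma \neq \emptyset$, let $P_\sigma$ be the complex of possible $\tau$. We claim that
\begin{equation}\label{eq:gain}
P_\sigma \succeq t(S\setminus\sigma)+1.
\end{equation}
As $t(S\setminus\sigma)+|\sigma| \geq t(S)$, this gives $(X,P(S)) \succeq t(S)+1$, and so $P(S) \succeq t(S)$.

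The vertices of $P_\sigma$ containing no curve of $\sigma$ span $P(S\setminus\sigma)$. A non-empty simplex $\tau$ of the other vertices cuts $S\setminus\sigma$ into $|\tau|$ trivial surfaces and one $G$-surface. Its link in $P(S\setminus\sigma)$ is the join of their complexes $P$. By induction,
$$(P_\sigma,P(S\setminus\sigma)) \succeq t(S\setminus\sigma)+1.$$
Now choose a curve $c \in \sigma$ and a section over it, and apply Lemma \ref{lem:bridge} to $S\setminus\sigma$ with $\partial_0,\partial_1$ the two sides of $c$. On regluing $c$, a bridge becomes a trivial subsurface of positive genus with connected boundary. This is a vertex of $P_\sigma$, and it cones off any class avoiding the bridge. So $\cH_d(P(S\setminus\sigma)) \to \cH_d(P_\sigma)$ is zero for $d<t(S\setminus\sigma)+1$, which proves (\ref{eq:gain}).

\emph{The complex $T(S)$.} Sorting $A(S)$ relative to $P(S)$, as in the proof of Lemma \ref{lem:bridge}, now gives $A(S) \succeq t(S)$. Let $L \neq \emptyset$ be a disjoint union of vertices of $P(S)$, and let $T_L(S) \subset T(S)$ be spanned by the vertices whose frontiers miss $L$. We claim that
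\begin{equation}\label{eq:gain2}
T_L(S) \succeq t(S\setminus L)+1.
\end{equation}
Sorting by unions then gives $(A(S),T(S)) \succeq t(S)+1$, and so $T(S) \succeq t(S)$. We may assume both this conclusion and (\ref{eq:gain2}) in smaller genus.

A simplex of $T_L(S)$ not in $T(S\setminus L)$ has a smallest member $K$ containing a component of $L$. Filter by decreasing genus of $K$. The term for $K$ is $T(K\setminus L)*T_{L\setminus K}(S\setminus K)$ shifted by one, where $T_\emptyset$ means $T$. Hence
$$(T_L(S),T(S\setminus L)) \succeq t(S\setminus L)+1.$$
Choose an arc $a$ in $S\setminus L$ from a component $L_1$ of $L$ to $\partial_0$. Pushing over $L_1$ moves any finite subcomplex of $T(S\setminus L)$, within $T_L(S)$, to one whose frontiers miss $a$. This lies in the star of the vertex given by a regular neighbourhood of $\partial_0\cup a\cup L_1$. So $T(S\setminus L) \to T_L(S)$ is zero on $\cH_*$, which proves (\ref{eq:gain2}).
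\end{proof}

\subsection{From subsurfaces to curves}

The surgery in the next proof is the one used for complexes of cycles, as in \cite{HM}.

\begin{lem}\label{lem:genus2}
Let $\mu \in H^1(\Sigma_{j,1};\bZ/p)$. The complex of non-separating systems of curves on each of which $\mu$ vanishes is non-empty if $j=1$, and is non-empty and connected if $j=2$.
\end{lem}
\begin{proof}
Lifting $\mu$ to an integral class shows that it is a multiple of the intersection pairing with some non-separating curve $a$. Call a non-separating curve \emph{good} if its integral algebraic intersection number with $a$ is zero. Good curves are vertices, and every one-holed torus contains a good curve.

Let $j=2$. A non-separating curve is disjoint from a one-holed torus, and so is a pair of disjoint non-separating curves which together separate. Hence every vertex is adjacent to a good curve, and disjoint good curves lie in the same component.

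It remains to join a good curve $c$ to $a$. Let $m$ be an oriented multicurve homologous to $a$. If $m$ meets $c$, then two intersection points of opposite sign are consecutive along $c$. The arc of $c$ between them meets $m$ from the same side at both ends. Surgery along this arc, followed by a push to that side, gives a homologous multicurve which is disjoint from $m$ and meets $c$ in two fewer points. Starting from $a$, we obtain a sequence of multicurves, each disjoint from the next and the last disjoint from $c$. Each has a non-separating component, as $[a]\neq 0$, and any such component is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cx}]
We induct on $|G|$. By Proposition \ref{prop:CtoP} and Harer's theorem, we need only treat $C(S)$ for $G \neq 1$. Choose a central subgroup $Z$ of order $p$, put $G'=G/Z$, and use primes for objects defined by the associated $G'$-bundle.

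We temporarily allow any $G$-bundle on $S$ whose associated $G'$-bundle is connected. Let $Y(S) \subset C'(S)$ be the full subcomplex on the curves which are trivial for the $G$-bundle. We first show, by induction on the genus, that
\begin{equation}\label{eq:Y}
Y(S) \succeq t'(S).
\end{equation}

Let $J$ have simplices $\sigma\sqcup\tau$, where $\sigma \in Y(S)$, $\tau \in P'(S)$, and $\sigma$ lies outside the union $L$ of $\tau$. For fixed $\sigma$ the possible $\tau$ form $P'(S\setminus\sigma)$, so $J \succeq t'(S)$ by the theorem for $G'$. For fixed $\tau$ the possible $\sigma$ form $Y(S\setminus L)$.

Let $J_1 \subset J$ be the subcomplex where $L$ has total genus at most two, and let $J_0 \subset J_1$ be the subcomplex where also $|\tau| \leq 2$. Sorting $(J,J_1)$ by unions gives terms which are $\succeq j+t'(S)-\tfrac23 j$ with $j \geq 3$. Filtering $(J_1,J_0)$ by $|\tau|$ gives terms which are $\succeq 3+t'(S)-\tfrac43$. Both bounds are at least $t'(S)+1$, so $J_0 \succeq t'(S)$.

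The simplices $\tau$ occurring in $J_0$ form a graph. Over each of its vertices the $G$-bundle reduces to $Z \cong \bZ/p$. By Lemma \ref{lem:genus2} there is a continuous map from this graph to $Y(S)$ which carries each $\tau$ into the non-separating systems of curves in its union $L$. (An edge given by two disjoint tori goes to an edge, and an edge given by a torus inside a genus two surface goes to a path.) Any such system spans a simplex with any simplex of $Y(S\setminus L)$. So joining this map with the identity gives a retraction $J_0 \to Y(S)$, and (\ref{eq:Y}) follows.

Now let $S$ be a $G$-surface. Let $W' \subset W \subset H^1(S;\bF_p)$ be the pullbacks of $H^1(G';\bF_p)$ and $H^1(G;\bF_p)$, which have dimensions $r'$ and $r$. The classes dual to a system of disjoint curves $\sigma$ span the kernel of $H^1(S;\bF_p) \to H^1(S\setminus\sigma;\bF_p)$, and they are independent exactly when $S\setminus\sigma$ is connected. Every proper subgroup of a $p$-group is killed by a non-zero homomorphism to $\bF_p$. So $S\setminus\sigma$ is a $G$-surface exactly when these classes are linearly independent modulo $W$, and likewise for $G'$ and $W'$.

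If $r'=r$ then $C(S)=Y(S)$, and we are done. Otherwise $r'=r-1$. A simplex of $Y(S)$ not in $C(S)$ then satisfies exactly one linear relation modulo $W$, up to scale, so it has a unique minimal face $\rho \neq \emptyset$ not in $C(S)$. The chain complex of $(Y(S),C(S))$ is thus the direct sum over such $\rho$ of that of $Y(S\setminus\rho)$ shifted by $|\rho|$. By (\ref{eq:Y}) it is $\succeq t'(S)+\tfrac13=t(S)+1$. Hence $C(S) \succeq t(S)$.
\end{proof}

\section{Homology stability for covers of immersed surfaces}\label{sec:stab}

For $x \in \bR$, call a map \emph{$x$-acyclic} if its relative integral homology vanishes in degrees $\leq x$. Put
$$\varphi(j) := \begin{cases}
\tfrac{2j-2}{5} & \text{if $\dim(M)=3$,}\\[2pt]
\tfrac{2j-1}{3} & \text{if $\dim(M)>3$.}
\end{cases}$$

\begin{thm}\label{thm:covers}
Let $G$ be a $p$-group whose order divides $g-1$. Then the map $I(G) \to Q(G)$ is $\varphi(g_G-r(G))$-acyclic.
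\end{thm}

For a connected surface $S$, let
$$\cM_G(S) \subset \mathrm{Bun}_\partial(TS,\ell\times BG)\hq\Diff^+_\partial(S)$$
be the union of those components of the moduli space of $\theta_G$-structures on which the $G$-bundle is connected. Boundary conditions are taken to be constant in $BG$, and are left out of the notation. By Hirsch--Smale theory \cite[Lemma 3.1]{RW}, dividing by $G$ gives $I(G) \simeq \cM_G(\Sigma_{g_G})$.

Let $\Sigma_{1,2}$ be given a $\theta_M$-structure and the constant map to $BG$. Gluing it to a boundary component $\partial_0$ gives a map
$$s : \cM_G(\Sigma_{n,b}) \lra \cM_G(\Sigma_{n+1,b}).$$
For $G=1$, \cite[Theorem 4.5]{RW} shows that gluing a pair of pants to a surface of genus $n$, by the waist or by both legs, is $\varphi(n)$-acyclic. So in that case $s$ is $\varphi(n)$-acyclic.

\begin{prop}\label{prop:stab}
For any finite $p$-group $G$, the map $s$ is $\varphi(n-r(G))$-acyclic.
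\end{prop}

The proof is a geometric version of filtering a module by its cells, as in \cite{GKRW}.

\begin{proof}
Write $S=\Sigma_{n,b}$ and $r=r(G)$. We may assume that $G \neq 1$ and $n \geq r$. Add to the poset $T(S)$ a least element of genus zero, the collar of $\partial_0$. The nerves of the resulting posets are the fibres of a bundle over $\cM_G(S)$. They are contractible, so the total space $F^0$ is weakly equivalent to $\cM_G(S)$. Let $F^j \subset F^0$ be the subspace given by the chains all of whose members have genus at least $j$.

Let $\cM^{(j)}$ be the covering space of $\cM_G(S)$ which records an element $K$ of genus $j$ in the poset. Then $F^j/F^{j+1}$ is the total space of the bundle over $\cM^{(j)}$ with fibre $\Sigma T(S\setminus K)$, with its basepoint section collapsed.

The subsurfaces in the isotopy class $K$ form a contractible space \cite{Gramain}, so we may regard $K$ as an actual subsurface. The $G$-bundle has a unique section over $K$ extending the given one over $\partial_0$. Discarding $K$ therefore gives a fibration
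$$\cM_1(\Sigma_{j,2}) \lra \cM^{(j)} \lra \mathcal{N}.$$
Here $\mathcal{N}$ is the moduli space of the complements $S\setminus K \cong \Sigma_{n-j,b}$, with their $\theta_G$-structure (unconstrained along the frontier) and a section of their connected $G$-bundle along the frontier. The bundle with fibre $\Sigma T(S\setminus K)$ is pulled back from $\mathcal{N}$.

Adjoining the new copy of $\Sigma_{1,2}$ to each $K$ lifts $s$ to a map which takes $F^j$ for $\Sigma_{n,b}$ into $F^{j+1}$ for $\Sigma_{n+1,b}$. On filtration quotients it is induced by a map over $\mathcal{N}$, given on fibres by
$$\cM_1(\Sigma_{j,2})_+\wedge\Sigma T(S\setminus K) \xrightarrow{\ s\wedge 1\ } \cM_1(\Sigma_{j+1,2})_+\wedge\Sigma T(S\setminus K).$$
We have $\tilde{H}_*(\Sigma T)=\cH_*(T)$. So by the case $G=1$, Theorem \ref{thm:cx} and the Serre spectral sequence, the map of filtration quotients is $x$-acyclic for
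$$x=\varphi(j)+\tfrac23\max(0,\,n-j-r) \geq \varphi(n-r).$$
The one remaining quotient is $F^0/F^1$ for $\Sigma_{n+1,b}$. By Theorem \ref{thm:cx} it has no reduced homology below degree $\tfrac23(n+1-r)$, which exceeds $\varphi(n-r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:covers}]
Put $n=g_G$ and $x=\varphi(n-r(G))$. We use \cite[Theorem 1.5]{GRW} in dimension two. For a tangential structure $\theta : B \to BO(2)$, this concerns the moduli space of all $\theta$-surfaces with a given non-empty boundary whose map to $B$ is $1$-connected. It states that if this space is non-empty then, after stabilising infinitely often by tori with admissible $\theta$-structure, its canonical map to the corresponding path space of $B\cC_\theta$, a model of $\Omega^\infty\MT$, is a homology equivalence.

As $\mathrm{Gr}_2^+(TM)$ is simply-connected, for $\theta_G$ this moduli space is $\coprod_m\cM_G(\Sigma_{m,b})$, and the genus is detected by $E$. With Proposition \ref{prop:stab}, it follows that for $b \geq 1$ the composition
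$$\cM_G(\Sigma_{n,b}) \lra \cM_G(\Sigma_n) \lra Q(G),$$
given by gluing on discs with $\theta_G$-structure, is $x$-acyclic.

To close the last boundary we use the resolution by discs of \cite[\S 11]{RWres}. Let $X_q$ classify surfaces as in $\cM_G(\Sigma_n)$ together with $q+1$ disjoint orientation-preserving embeddings of a disc. Then $|X_\bullet| \to \cM_G(\Sigma_n)$ is a weak equivalence. Let $\Phi$ be the space of $\theta_G$-structures on the oriented disc, which is connected. Restriction to the discs gives a map $X_q \to \Phi^{q+1}$ with homotopy fibre $\cM_G(\Sigma_{n,q+1})$. Hence the semi-simplicial map $X_\bullet \to \Phi^{\bullet+1}\times Q(G)$ is levelwise $x$-acyclic. Its realisation is then $x$-acyclic too, and $|\Phi^{\bullet+1}|$ is contractible.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

Let $D_G$ be the cofibre of $I(G)_+ \to Q(G)_+$. By Lemma \ref{lem:layers}, the cofibre of $\beta_M$ has a finite filtration whose quotients are wedges of the spaces
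$$R_G := (D_G\wedge\Sigma L_G)_{h\cA_G}, \qquad |G| \text{ dividing } g-1.$$
By Lemma \ref{lem:link}, $R_G$ has no reduced $p$-local homology unless $G$ is a $p$-group. If $G$ is a non-trivial $p$-group with $r=r(G)$, then Lemma \ref{lem:link} and Theorem \ref{thm:covers} show that $R_G$ has no reduced homology in degrees up to $\varphi(g_G-r)+r+1$. Thus
\begin{equation}\label{eq:vanish}
\tilde{H}_*(R_G;\bZ)=0 \quad\text{for}\quad * \leq \begin{cases}
\varphi(g) & \text{if $G=1$,}\\
\varphi(g_G)+1 & \text{if $G \neq 1$ is a $p$-group.}
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $k=0$, only the trivial group contributes and the claim is \cite[Theorem B]{RW}. If $k \geq 1$, then $g \geq \bar{g}+1$, and $g_G \geq \bar{g}$ for each $p$-group which occurs. By (\ref{eq:vanish}) the cofibre of $\beta_M$ has no reduced $p$-local homology in degrees $\leq \varphi(\bar{g}+1)$. So $\beta_M$ is an isomorphism in degrees $\leq \varphi(\bar{g}+1)-1$, and this includes the stated range.
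\end{proof}

For Theorem \ref{thm:B} we look at the cyclic group of largest order.

\begin{lem}\label{lem:split}
Let $p$ be odd, $k \geq 1$ and $G=\bZ/p^k$. For $F=I$ and $F=Q$ there are compatible isomorphisms
$$\tilde{H}_*(\gr_GF;\bF_p) \cong \bigoplus_{i \geq 1} H_{*-i-1}\big(F(G)\hq\cA_G;\,H_i(G/pG;\bF_p)\big),$$
and likewise for $R_G$ and the homology of the pair $(Q(G)\hq\cA_G,\,I(G)\hq\cA_G)$.
\end{lem}
\begin{proof}
As $pG$ is the only maximal subgroup, $L_G \simeq B(G/pG)$. The monoid $\cA_G \simeq \hAut(BG)$ acts on this space, and on $Q(G) \simeq \Omega^\infty_{1-\bar{g}}(\MT_M\wedge BG_+)$, through its action on $BG$.

The Euler class gives a map $\MT_M \to H\bZ$ which is $2E$ on $\pi_0$. Divide it by $2-2\bar{g}$, a unit of $\bZ_{(p)}$. We obtain an equivariant map from $Q(G)$ to the degree one component of $\Omega^\infty(H\bZ_{(p)}\wedge (L_G)_+)$, whose first Postnikov stage is canonically $L_G$. So the fibration over $Q(G)\hq\cA_G$ with fibre $L_G$ has a section. A fibration with fibre $B\bZ/p$ and a section is associated to a principal $\Aut(\bZ/p)$-bundle. This group has order prime to $p$, so the formulas follow from the K\"unneth theorem by taking coinvariants.
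\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $G=\bZ/p^k$, so $g_G=\bar{g}$. We first find homology in $D_G$. Define $c_i \in \bQ$ by $\sum_i c_it^i=\log\sum_i\frac{(6i)!}{(3i)!(2i)!}t^i$, so that $c_1=60$. Let $\rho$ be the coefficient of $t^m$ in $\exp(-\sum_{i\geq1} c_i\kappa_it^i)$. The Faber--Zagier relation \cite[Theorem 1]{PP} says that $\rho$ vanishes in $H^{2m}(B\Diff^+(\Sigma_{\bar{g}});\bQ)$ if $3m>\bar{g}-1$ and $m \equiv \bar{g}+1 \pmod 2$. Choose such an $m$ with $3m \leq \bar{g}+5$.

The classes $\kappa_i$ of the quotient surfaces are defined on $Q(G)$, and are additive for the loop sum. The square of the Euler class is non-zero on $\mathrm{Gr}_2^+(\bR^4)$, so $\kappa_1$ is non-zero on some element of $\pi_2$. Adding $m$ copies of this element gives a map $(S^2)^m \to Q(G)$ under which $\kappa_1^m$ is non-zero and $\kappa_i$ is zero for $i \geq 2$. Thus $\rho$ evaluates non-trivially on a homology class of $Q(G)$. Some non-zero multiple of $\rho$ is an integral class which vanishes on $B\Diff^+(\Sigma_{\bar{g}})$, hence on $I(G)$, and so lifts to $D_G$. It follows that $\tilde{H}_{2m}(D_G;\bZ)$ surjects onto $\bZ$. So the least $e$ with $\tilde{H}_e(D_G;\bF_p) \neq 0$ satisfies
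$$e \leq \tfrac{2\bar{g}+10}{3}.$$
If $k=0$ this finishes the proof.

Let $k \geq 1$. We claim that $R_G$ has non-zero reduced $\bF_p$-homology in some degree $\leq e+2p-2$. Recall that a non-zero $\bF_p$-representation of a finite $p$-group has non-zero coinvariants. If $p=2$ then $\pi_0\cA_G=\Aut(G)$ is a $2$-group, so
$$\tilde{H}_{e+2}(R_G;\bF_2)=\tilde{H}_e(D_G;\bF_2)_{\Aut(G)} \neq 0.$$
If $p$ is odd, the kernel of $\Aut(G) \to \Aut(G/pG)=\bF_p^\times$ is a $p$-group. So the associated $\bF_p^\times$-cover of the pair $(Q(G)\hq\cA_G,\,I(G)\hq\cA_G)$ has non-zero $\bF_p$-homology in degree $e$. The pair itself therefore has non-zero homology in degree $e$ with coefficients in some character of $\bF_p^\times$. The modules $H_{2i-1}(G/pG;\bF_p)$ for $1 \leq i \leq p-1$ run through all these characters, and the claim follows from Lemma \ref{lem:split}.

The space $R_G$ is a wedge summand of the last filtration quotient which can have $p$-local homology. A $p$-group $H$ of smaller order has $g_H \geq p(\bar{g}-1)+1$. By (\ref{eq:vanish}), the earlier quotients therefore have no reduced $\bF_p$-homology in degrees up to $\tfrac{2p(\bar{g}-1)+1}{3}$. As $\bar{g} \geq 8 \geq \tfrac{4p}{p-1}$, this bound is at least $e+2p-3$. So the class we have found lifts to the cofibre of $\beta_M$, and its degree is at most $e+2p-2 \leq \tfrac{2\bar{g}+4}{3}+2p$.
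\end{proof}

\section{Calculations in Euclidean space}\label{sec:calc}

\subsection{Immersions in $\bR^3$}

We begin with a formula valid for every $M$. A closed immersed surface $\Sigma$ has a class $[\Sigma] \in \pi_0\MT_M$. Let $\eta \in \pi_1^s$ be the Hopf map.

\begin{prop}\label{prop:H1}
For $g \geq 6$, the first homology of a component of $\cI_g(M)$ is the quotient of $\pi_1\MT_M$ by the elements $\eta\cdot([\Sigma]+[\Sigma'])$, where $\Sigma$ lies in that component and is a cyclic covering of an immersed surface $\Sigma'$.
\end{prop}
\begin{proof}
Over a basic open set $V/K$ as in Proposition \ref{prop:hocolim}, the map $\cI_g^h(M) \to \cI_g(M)$ is equivalent to $BK \to *$. The local-to-global spectral sequence thus gives an exact sequence
$$\bigoplus_K H_1(K) \lra H_1(\cI_g^h(M)) \lra H_1(\cI_g(M)) \lra 0,$$
where $K$ runs over the stabilisers. By \cite[Theorem B]{RW}, each component of $\cI_g^h(M)$ has first homology $\pi_1\MT_M$.

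Let $\lambda \in \pi_1\MT_M$ be the image of an element of order $n$ in the stabiliser of $\Sigma$, and let $\Sigma'$ be the quotient surface. Then $\lambda$ is the bordism class of the mapping torus $W=S^1\times_{\bZ/n}\Sigma$, where the base circle has the bounding framing. With the Lie framing on the base instead, $W$ represents $\lambda+\eta[\Sigma]$.

On the other hand, $W \to \Sigma'$ is a principal circle bundle. The $\theta_M$-structure is pulled back from $\Sigma'$, and the Lie framing of the base corresponds to the generator of the circle action. The Euler class of this circle bundle is torsion, hence zero. So $W \cong S^1\times\Sigma'$ with the Lie framing on $S^1$, which represents $\eta[\Sigma']$. As $2\eta=0$, we obtain $\lambda=\eta([\Sigma]+[\Sigma'])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
As $TS^2$ is stably trivial, $\pi_i\MT_{\bR^3}$ is the framed bordism group $\Omega^{\mathrm{fr}}_{i+2}(S^2)=\pi_i^s\oplus\pi_{i+2}^s$. Thus $\pi_0=\bZ\oplus\bZ/2$ and $\pi_1=\bZ/2\oplus\bZ/24$, with $\eta\cdot(a,b)=(a,12b)$. The class of an immersed surface is given by the degree of its Gauss map and the Arf invariant of its Spin structure:
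$$[\Sigma]=(1-\mathrm{genus}(\Sigma),\,\Arf(\Sigma)).$$

If $g$ is even, the stabilisers have odd order. Each relation in Proposition \ref{prop:H1} is then killed both by $2$ and by an odd number, so is zero.

If $g$ is odd, we show that the relations generate all of $\eta\cdot\pi_0=\bZ/2\oplus 12\bZ/24$, so that the quotient is $\bZ/12$. Let $\Sigma'$ have genus two, with standard curves $a_1,b_1,a_2,b_2$. Let $\Sigma$ be the $\bZ/(g-1)$-cover with monodromy $1$ along $b_1$ and $0$ along the other three curves. By \cite[Proposition 4.2]{RW}, every Spin structure on $\Sigma'$ is induced by an immersion. Let $q$ be its quadratic form, which takes the value $1$ on the curves with non-bounding Spin structure.

The surface $\Sigma$ consists of an even number of copies of the second handle, and one handle spanned by a lift of $a_1$ and the preimage of $b_1$. A connected cover of even degree of a Spin circle is non-bounding, so $\Arf(\Sigma)=q(a_1)$. Fix $q(a_1)=\epsilon$. By varying $q$ on the second handle we can give $\Arf(\Sigma')$ either value. Hence both $(1,0)$ and $(1,12)$ are relations.
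\end{proof}

\subsection{Immersions in $\bR^n$, $n \geq 5$}

\begin{proof}[Proof of Theorem \ref{thm:D} (i)]
Traversing a loop $\bar{g}-1$ times defines a natural transformation $Q_{-p^k} \to Q_{1-g}$. Let $G$ be a $p$-group. If $|G|>p^k$, both functors are empty at $G$. Otherwise their sets of components are cosets of the kernel of $E$ on $\pi_0(\MT_{\bR^n}\wedge BG_+)$. As $\cI_g^h(\bR^n)$ is connected \cite[Proposition 4.1]{RW}, $E$ is an isomorphism on $\pi_0\MT_{\bR^n}$. So this kernel is the $p$-primary torsion group $\pi_0(\MT_{\bR^n}\wedge BG)$.

Since $p \nmid \bar{g}-1$, the map $Q_{-p^k}(G) \to Q_{1-g}(G)$ is therefore a bijection on components and a $p$-local equivalence on each of them. By Lemmas \ref{lem:layers} and \ref{lem:link}, $\cQ_{-p^k}(\bR^n) \to \cQ_{1-g}(\bR^n)$ is a $p$-local homology equivalence. Now apply Theorem \ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D} (ii)]
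Let $g=p+1$ and $G=\bZ/p$. The cofibre of $\cI_g^h(\bR^n) \to \cI_g(\bR^n)$ is $\gr_GI$. By \cite[Theorem B]{RW}, the $\bF_p$-homology of $\cI_g^h(\bR^n)$ in degrees $\leq 7$ has dimension bounded independently of $p$. So it is enough to prove the estimate for $\gr_GI$.

The space $I(G)\hq\cA_G$ is the covering of $\cI_2^h(\bR^n)$ with fibre the projective space of $H^1(\Sigma_2;\bF_p)$. Pushing forward the local system $H_3(G;\bF_p)$ gives a module $V$ over the mapping class group $\Gamma_2$, which is a direct sum of lines indexed by this projective space. By Lemma \ref{lem:split}, $\tilde{H}_{i+4}(\gr_GI;\bF_p)$ contains $H_i(\cI_2^h(\bR^n);V)$. By Hirsch--Smale theory $\Imm(\Sigma_2,\bR^n)$ is $2$-connected, so for $i \leq 3$ this group surjects onto $H_i(\Gamma_2;V)$.

The hyperelliptic involution $\iota$ preserves each line and acts on $G$ by $-1$, so it acts trivially on $V$. The group $\Gamma=\Gamma_2/\langle\iota\rangle$ acts properly and cocompactly on a contractible complex and has virtual cohomological dimension three \cite{HarerVcd}. Its orbifold Euler characteristic is $-\tfrac{1}{120}$ \cite{HZ}. For large $p$, the homology $H_*(\Gamma_2;V)=H_*(\Gamma;V)$ therefore vanishes above degree three, and has Euler characteristic
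$$\sum_c(-1)^{\dim c}\dim V_{\Gamma_c},$$
where $c$ runs over the orbits of cells and $\Gamma_c$ is the stabiliser.

An element of finite order in $\Gamma_2$ other than $1$ or $\iota$ does not act on $H^1(\Sigma_2;\bZ)$ as a scalar, so for large $p$ it preserves only $O(p^2)$ of the lines. Hence $\dim V_{\Gamma_c}=p^3/|\Gamma_c|+O(p^2)$, and the Euler characteristic is $-\tfrac{1}{120}p^3+O(p^2)$. It follows that
\[\dim H_1(\Gamma_2;V)+\dim H_3(\Gamma_2;V) \geq \tfrac{1}{120}p^3-O(p^2). \qedhere\]
\end{proof}

\begin{thebibliography}{GMTW09}

\bibitem[CMM91]{CMM} V. Cervera, F. Mascar\'o and P. W. Michor, \emph{The action of the diffeomorphism group on the space of immersions}, Differential Geom. Appl. \textbf{1} (1991).

\bibitem[DT06]{DT} N. M. Dunfield and W. P. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. \textbf{166} (2006).

\bibitem[GKRW19]{GKRW} S. Galatius, A. Kupers and O. Randal-Williams, \emph{$E_2$-cells and mapping class groups}, Publ. Math. IH\'ES \textbf{130} (2019).

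\bibitem[GMTW09]{GMTW} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009).

\bibitem[GRW17]{GRW} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. \textbf{186} (2017); arXiv:1601.00232.

\bibitem[GS21]{GS} S. Galatius and G. Sz\H{u}cs, \emph{The equivariant cobordism category}, J. Topol. \textbf{14} (2021); arXiv:1805.12342.

\bibitem[GH07]{GH} D. Gepner and A. Henriques, \emph{Homotopy theory of orbispaces}, arXiv:math/0701916.

\bibitem[Gra73]{Gramain} A. Gramain, \emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973).

\bibitem[Har85]{Harer} J. L. Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. \textbf{121} (1985).

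\bibitem[Har86]{HarerVcd} J. L. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986).

\bibitem[HZ86]{HZ} J. L. Harer and D. Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. \textbf{85} (1986).

\bibitem[HM12]{HM} A. Hatcher and D. Margalit, \emph{Generating the Torelli group}, Enseign. Math. \textbf{58} (2012).

\bibitem[HV17]{HV} A. Hatcher and K. Vogtmann, \emph{Tethers and homology stability for surfaces}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem[Loo13]{Looijenga} E. Looijenga, \emph{Connectivity of complexes of separating curves}, Groups Geom. Dyn. \textbf{7} (2013); arXiv:1001.0823.

\bibitem[McC66]{McCord} M. C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966).

\bibitem[PP21]{PP} R. Pandharipande and A. Pixton, \emph{Relations in the tautological ring of the moduli space of curves}, Pure Appl. Math. Q. \textbf{17} (2021); arXiv:1301.4561.

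\bibitem[Put23]{Putman} A. Putman, \emph{Partial Torelli groups and homological stability}, Algebr. Geom. Topol. \textbf{23} (2023); arXiv:1901.06624.

\bibitem[RW12]{RW} O. Randal-Williams, \emph{The space of immersed surfaces in a manifold}, arXiv:1203.3358.

\bibitem[RW16]{RWres} O. Randal-Williams, \emph{Resolutions of moduli spaces and homological stability}, J. Eur. Math. Soc. \textbf{18} (2016); arXiv:0909.4278.

\bibitem[Sch20]{Schwede} S. Schwede, \emph{Orbispaces, orthogonal spaces, and the universal compact Lie group}, Math. Z. \textbf{294} (2020); arXiv:1711.06019.

\end{thebibliography}

\end{document}
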